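\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Op}{\operatorname{Op}}

\title{Perfect tensors from biunimodular vectors\\ on finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-qudit gate that is diagonal in a Weyl--Heisenberg Bell basis is a perfect tensor exactly when its eigenvalues form a doubly perfect function, that is, a biunimodular vector whose twisted autocorrelation also vanishes. Such functions are known in every local dimension except $d=2m$ with $m$ coprime to six, where no example has been available. We construct doubly perfect functions in this remaining class. For every prime $p\ge5$ they exist in all local dimensions divisible by $2p^{240}$. More generally, they exist for every finite abelian group, except possibly when its Sylow 2-subgroup is $\Z_2$, its Sylow 3-subgroup is trivial or $\Z_9$, and its rank is below 240. For the standard single-qudit Bell basis this covers every $d$ divisible by four. The constructions are explicit and involve no numerical search. Dimensions $10$ and $14$ remain open.
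\end{abstract}

\section{Introduction}

A pure state of four qudits is absolutely maximally entangled (AME) if every pair of qudits is maximally mixed. Its coefficients form a perfect tensor \cite{Past} or, equivalently, a 2-unitary gate: a unitary $U$ of size $d^2$ whose realignment $U^R$ and partial transpose $U^\Gamma$ are also unitary \cite{Goy}. These objects are used in quantum error correction and in solvable models of many-body dynamics, where it matters that the gate has a simple structure.

Existence alone is settled. There is no solution for $d=2$ \cite{HS}, orthogonal Latin squares give solutions for $d\neq2,6$ \cite{BSP,Goy}, and $d=6$ was solved in Ref.~\cite{R36}. Real solutions in dimension six were found recently \cite{Real}. Dimensions $d\equiv2\pmod 4$ remain special, since they admit no stabilizer AME states of four qudits \cite{Woj}.

Rather \cite{Rather} proposed to look for 2-unitaries that are diagonal in the Weyl--Heisenberg Bell basis. Such a gate consists of one diagonal gate, two Fourier gates and two controlled additions. He gave quadratic solutions in odd dimensions and numerical ones in dimensions four and six. Gross and Goedicke \cite{GG} allowed Bell bases of several qudits, named the eigenvalue arrays \emph{doubly perfect functions}, and derived solutions for $d=6$ by hand. They obtained doubly perfect functions of every order $d$ except
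\begin{equation}
d=2m,\qquad \gcd(m,6)=1. \label{eq:gap}
\end{equation}
To our knowledge no solution was known for any $d$ of this form. Nor do we know a general construction for the single-qudit basis when $d$ is even. Existence for $d\geq3$ is mentioned in Ref.~\cite{Casas} with a reference to Ref.~\cite{Rather}, which does not prove it.

In this work we use the Bell basis of a finite abelian group $G$ of order $d$, with Sylow subgroups $G_p$. We call $G$ \emph{admissible} if some 2-unitary is diagonal in this basis.

\begin{theorem}\label{main}
A finite abelian group $G$ is admissible in each of the following cases:
\begin{enumerate}
\item[(i)] $|G_2|\neq2$;
\item[(ii)] $|G_2|=2$ and $G_3$ is neither trivial nor $\Z_9$;
\item[(iii)] $|G_2|=2$ and $G$ contains $\Z_p^{240}$ for some prime $p\geq5$.
\end{enumerate}
\end{theorem}

Case (iii) is the main result. It gives doubly perfect functions of infinitely many orders of the form (\ref{eq:gap}), including $2p^r$ for every prime $p\ge5$ and every $r\geq240$. Cases (i) and (ii) show that the original ansatz of Ref.~\cite{Rather}, with $G=\Z_d$, has a solution whenever $d\not\equiv\pm2\pmod{12}$ and $d\not\equiv\pm18\pmod{108}$. At the end we note that a perfect tensor diagonal in \emph{some} maximally entangled basis exists for all $d\notin\{2,10,14\}$.

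\section{Diagonal decomposition using the Bell basis of a group}

Let $V=V_G=G\times\widehat G$, written additively, and define
\begin{equation}
\pr{(g,\chi)}{(g',\chi')}=\chi(g')\overline{\chi'(g)},\qquad
T_{(g,\chi)}\ket u=\chi(u)\ket{u+g}.
\end{equation}
With $\ket\Phi=d^{-1/2}\sum_u\ket u\ket u$, the states $\ket{\Phi_a}=(T_a\otimes\mathbb I)\ket\Phi$ form a maximally entangled basis. We consider
\begin{equation}
U=\sum_{a\in V}\lambda(a)\ket{\Phi_a}\bra{\Phi_a}.\label{eq:U}
\end{equation}
Let $M_a$, $a\in V$, be any linearly independent unitaries satisfying
\begin{equation}
M_aM_b=\pr ab M_{a+b}.\label{eq:rule}
\end{equation}
For a function $f$ on $V$ put
\begin{equation}
\hat f(b)=|V|^{-1/2}\sum_a\pr ab f(a),\qquad \Op f=|V|^{-1/2}\sum_a f(a)M_a .
\end{equation}
Then $U$ is 2-unitary if and only if
\begin{equation}
|\lambda|=1,\qquad|\hat\lambda|=1,\qquad\Op\lambda\text{ is unitary}.\label{eq:dp}
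\end{equation}
Such a $\lambda$ is called doubly perfect. The first two conditions say that $\lambda$ is biunimodular. Given $|\lambda|=1$, the third is equivalent to
\begin{equation}
C_\lambda(b):=\sum_a\pr ab\lambda(a)\overline{\lambda(a+b)}=0\qquad(b\neq0),\label{eq:tw}
\end{equation}
so it does not depend on the choice of the $M_a$. These are the conditions of Refs.~\cite{Rather,GG}. Appendix~\ref{app:cond} derives them for general $G$. They make sense on any finite abelian group with a non-degenerate alternating bicharacter.

We use three known facts.
\begin{enumerate}
\item A product of admissible groups is admissible, because (\ref{eq:dp}) factorizes.
\item Groups of odd order are admissible. For a cyclic factor of prime-power order $n$ and $\omega=e^{2\pi i/n}$, take $\omega^{a^2+ab-b^2}$, or $\omega^{a^2+ab+b^2}$ if $5\mid n$ \cite{Rather}.
\item The group $\Z_6$ is admissible \cite{Rather,GG}.
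\end{enumerate}
Quadratic phases do not work on $\Z_d^2$ for even $d$. If $N$ is the symmetric matrix of the phase, both $\det N$ and $\det N+1$ would have to be invertible modulo $d$.

\section{Lifting procedure for biunimodular vectors}

A \emph{strong complete mapping} of an abelian group $Q$ is a bijection $\theta$ for which $\theta+\mathrm{id}$ and $\theta-\mathrm{id}$ are also bijections. By a theorem of Evans \cite{Evans}, a finite abelian group has one if each of its Sylow 2- and 3-subgroups is trivial or non-cyclic. We combine such mappings with the Maiorana--McFarland construction of bent functions \cite{McF}. For a subgroup $H\le V$, let $H^\perp$ be its annihilator under $\pr\cdot\cdot$.

\begin{lemma}\label{lift}
Suppose $H\subseteq H^\perp$, $\lambda_0$ is doubly perfect on $H^\perp/H$, and $\theta$ is a strong complete mapping of $Q=V/H^\perp$. For $\kappa\in Q$ choose representatives $x_\kappa$ of $\kappa$ and $\xi_\kappa$ of $\theta(\kappa)$, and an arbitrary phase $z_\kappa$. Then
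\begin{equation}
\lambda(x_\kappa+a)=z_\kappa\pr a{\xi_\kappa}\,\lambda_0(a+H),\qquad a\in H^\perp,
\end{equation}
is doubly perfect on $V$.
\end{lemma}

The proof is in Appendix~\ref{app:lift}. Let $G'\le G$, and let $H$ be the group of characters that are trivial on $G'$. Then $H^\perp/H=V_{G'}$ and $Q=G/G'$. Hence:
\begin{quote}
$(\ast)$ If $G'$ is admissible and $G/G'$ has a strong complete mapping, then $G$ is admissible.
\end{quote}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By the product rule it suffices to treat 2-groups of order at least four. For a non-cyclic group apply $(\ast)$ with $G'=0$. For $G=\Z_{2^k}$ with $k\geq2$, identify $V$ with $\Z_{2^k}^2$ and take $H=\langle2\rangle\times\langle2^{k-1}\rangle$. Then $H=H^\perp$, and $Q=\Z_2\times\Z_{2^{k-1}}$ is non-cyclic. Lemma~\ref{lift} applies with $\lambda_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
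Consider first $\Z_2\times\Z_{3^k}$ with $k\geq3$. Take $H=\langle3^{k-1}\rangle\times\langle9\rangle$ inside the 3-part $\Z_{3^k}^2$ of $V$. The 3-part of $H^\perp$ is $\langle3^{k-2}\rangle\times\langle3\rangle$. Thus $H^\perp/H\cong V_{\Z_6}$, and $Q=\Z_{3^{k-2}}\times\Z_3$ is non-cyclic, so Lemma~\ref{lift} applies.

The product rule now covers every $G_3$ that has a cyclic direct factor of order $3$ or of order at least $27$. There remains $G_3=\Z_9^j$ with $j\geq2$. Here $(\ast)$ applies with $G'=\Z_6$, because the Sylow 3-subgroup $\Z_3\times\Z_9^{j-1}$ of the quotient is non-cyclic.
\end{proof}

\section{Biunimodular vectors in twice an odd dimension}

Lifting alone does not reach the dimensions (\ref{eq:gap}), because $\Z_2$ is not admissible and has no strong complete mapping. We first remove the qubit, which leaves a problem about four unitaries of odd size. That problem has simple solutions in blocks of size two. The main task is then to find one block of odd size.

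\subsection{Removing the qubit}

Define
\begin{equation}
\mathcal T=\{c\in\C^4:\ |\pm c_0\pm c_1\pm c_2\pm c_3|=2\text{ for all signs}\}.
\end{equation}
This set is invariant under multiplication by a phase. It contains every vector of norm 2 with exactly two non-zero entries whose ratio is imaginary. The condition resembles the one on the four-symbol sequences of Turyn \cite{Turyn}.

\begin{lemma}\label{qubit}
Let $f_0,\dots,f_3$ be functions on $V_{G'}$ such that each $\Op f_j$ is unitary. Suppose that the vectors $(f_j(a))_j$ and $(\hat f_j(a))_j$ lie in $\mathcal T$ for all $a$. Then $\Z_2\times G'$ is admissible.
\end{lemma}

\begin{proof}
Identify the index $j$ with an element of $V_{\Z_2}=\Z_2^2$, and put $\epsilon(v)=(-1)^{v_1v_2}$. Then $\epsilon(v+v')=\pr v{v'}\epsilon(v)\epsilon(v')$, and $\hat\epsilon$ takes the values $\pm1$. Define
\begin{equation}
\lambda(v,a)=\tfrac12\,\epsilon(v)\sum_j\pr vj f_j(a),\qquad\text{so that}\qquad
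\hat\lambda(v,a)=\tfrac12\sum_j\hat\epsilon(v+j)\hat f_j(a).
\end{equation}
Both functions are unimodular by the definition of $\mathcal T$. The diagonal matrices $M_v=\epsilon(v)\operatorname{diag}(\pr vj)_j$ are linearly independent and satisfy (\ref{eq:rule}). With this choice, $\Op\lambda=\bigoplus_j\Op f_j$.
\end{proof}

\subsection{Biunimodular vectors obtained from quadrature arrays}

For a finite abelian group $X_1$, let $\C[X_1]$ be the group algebra, with basis $[x]$ and involution $[x]^\dagger=[-x]$. An element is unitary if and only if its value under every character has modulus one. We call a unitary element \emph{level} if its non-zero coefficients have equal modulus, and \emph{flat} if in addition no coefficient vanishes. Every abelian group of odd order has a flat element, namely a product of the Gauss sequences $m^{-1/2}\sum_u e^{2\pi iu^2/m}[u]$ over its cyclic factors.

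Put $L=|X_1|$. A \emph{quadrature array} of size $n$ over $X_1$ consists of four unitary $n\times n$ matrices over $\C[X_1]$,
\begin{equation}
F_j(s,t)=L^{-1/2}\sum_{x\in X_1}c_j(s,t,x)[x],\qquad j=0,1,2,3,
\end{equation}
with the following property. For each row $s$ and each $x\in X_1$ there is exactly one column $t$ for which the vector $c(s,t,x)\in\C^4$ is non-zero, and this vector lies in $\mathcal T$.

\begin{proposition}\label{transfer}
Let $A$ and $B$ be abelian groups of odd order, and let $X_1$ be a subgroup of index $|A|$ in $V_B$. If there is a quadrature array of odd size $n\le|A|$ over $X_1$, then $\Z_2\times A\times B\times B$ is admissible.
\end{proposition}

\begin{proof}
\emph{Building blocks.} For a group of odd order, the operators
\begin{equation}
M_{(g,\chi)}\ket u=\chi(2u+g)\ket{u+g}
\end{equation}
are mutually orthogonal and satisfy (\ref{eq:rule}). We use them for both $A$ and $B$.

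For $s\in A$ and $\psi\in\widehat A$ put $\varphi_{s\psi}(g,\chi)=\overline{\psi(s-g)}\;\overline{\chi(2s-g)}$. Up to a constant phase, this is $\chi(g)$ times a character of $V_A$, so it is biunimodular. From $\bra{u'}\Op f\ket u=|A|^{-1}\sum_\chi f(u'-u,\chi)\chi(u'+u)$ we obtain
\begin{equation}
\Op\varphi_{s\psi}=|A|^{1/2}\ket s\bra\psi,\qquad \ket\psi=|A|^{-1/2}\sum_u\psi(u)\ket u .
\end{equation}
From now on we number both the elements $s$ and the characters $\psi=\psi_t$ by $1,\dots,|A|$.

On $V_B$ let $\sigma(g,\chi)=(g,\bar\chi)$. This automorphism conjugates the bicharacter, so $R_x=M_x\otimes M_{\sigma x}$ is an ordinary unitary representation of $V_B$. The operator $\Pi=\Op1$ is the reflection $\ket u\mapsto\ket{-u}$, and (\ref{eq:rule}) gives $\Op\pr\xi\cdot=M_\xi\Pi$. For $x\in V_B$ define a function on $V_A\oplus V_B\oplus V_B$ by
\begin{equation}
e_{s,t,x}(a,b,b')=\varphi_{s\psi_t}(a)\,\delta_{b,x}\,\pr{\sigma x}{b'} .
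\end{equation}
Since $L=|B|^2/|A|$, we have
\begin{align}
\hat e_{s,t,x}(a,b,b')&=\hat\varphi_{s\psi_t}(a)\,\pr xb\,\delta_{b',\sigma x},\\
\Op e_{s,t,x}&=L^{-1/2}\big(\ket s\bra t\otimes R_x\big)W,\label{eq:ope}
\end{align}
where $W=\sum_t\ket t\bra{\psi_t}\otimes\mathbb I\otimes\Pi$ is a fixed unitary. Thus $e_{s,t,x}$ is unimodular on the slice $b=x$ and zero elsewhere. The same holds for $\hat e_{s,t,x}$ with the slice $b'=\sigma x$. Neither slice depends on $s$ or $t$.

\emph{Assembly.} Choose coset representatives $x_1,\dots,x_{|A|}$ for $X_1$ in $V_B$, and a flat element $L^{-1/2}\sum_x\beta(x)[x]$ of $\C[X_1]$. Start with
\begin{equation}
f_j=\sum_{s,t\leq n}\ \sum_{x\in X_1}c_j(s,t,x)\,e_{s,t,x_s+x}.\label{eq:odd}
\end{equation}
As $|A|-n$ is even, the remaining indices can be split into pairs $(s,s')$. For each pair, add
\begin{align}
&\sum_{x\in X_1}\beta(x)\,\big(e_{s,s,x_s+x}\pm e_{s',s',x_s+x}\big)&&\text{to }f_0\ (+)\text{ and }f_1\ (-),\\
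&\sum_{x\in X_1}\beta(x)\,\big(e_{s,s,x_{s'}+x}\pm e_{s',s',x_{s'}+x}\big)&&\text{to }f_2\ (+)\text{ and }f_3\ (-).
\end{align}

By (\ref{eq:ope}), the operator $(\Op f_j)W^\dagger$ is block diagonal. Its first block is $\operatorname{diag}(R_{x_1},\dots,R_{x_n})$ times the image of $F_j$ under $R$. Each later diagonal entry is $\pm R_{x_s}$ or $\pm R_{x_{s'}}$ times the image of the flat element. Hence $\Op f_j$ is unitary.

Every slice has the form $b=x_s+x$ for unique $s$ and $x\in X_1$. If $s\leq n$, exactly one term of (\ref{eq:odd}) contributes there, and $(f_j)_j$ is pointwise a phase times a vector of $\mathcal T$. If $s>n$, two of the $f_j$ vanish there. The other two equal $\alpha+\alpha'$ and $\alpha-\alpha'$ with $|\alpha|=|\alpha'|=1$, so again the vector lies in $\mathcal T$. The same argument applies to $(\hat f_j)_j$ on the slices $b'=\sigma(x_s+x)$. Lemma~\ref{qubit} completes the proof.
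\end{proof}

\subsection{Quadrature arrays of odd size}

We start from four $3\times3$ circulants, one dense and three monomial. This split of four into one and three is suggested by the singlet--triplet structure of the solutions in Ref.~\cite{GG}. The three diagonals of the circulants will carry unequal weights. This is what allows the total weight to be coprime to three.

\begin{proposition}\label{array}
Let $m_0,m_1,m_2$ be odd positive integers and $N_l=m_0m_1m_2/m_l$. Let $Y$ be an abelian group of order $w$. Assume the following.
\begin{enumerate}
\item[(a)] For each $l\in\Z_3$ there are $N_l$ level elements of $\C[Y]$, each with support of size $\tau_l$, and the supports of all $N_0+N_1+N_2$ elements partition $Y$.
\item[(b)] There is a unitary $\rho\in\C[Y]$ such that $\rho h$ is flat for each of these elements $h$.
\item[(c)] The weights $\mu_l=\tau_lN_l/w$ exceed $1/4$, and the three numbers $(4\mu_l-1)^{-1/2}$ satisfy the triangle inequalities.
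\end{enumerate}
Then there is a quadrature array of size $3m_0m_1m_2$ over $Y^3$.
\end{proposition}

Condition (c) holds whenever all $\mu_l$ lie in $[0.29,0.41]$, since the three numbers then lie in $[1.25,2.5]$.

\begin{proof}
\emph{The circulants.} Put $\alpha_l=(4\mu_l-1)^{1/2}$. By (a), $\sum_l\mu_l=1$, so $\sum_l\alpha_l^2=1$. By (c), there are complex numbers $\zeta_l$ with $|\zeta_l|=\alpha_l\alpha_{l+1}$ and $\sum_l\zeta_l=0$. After a common rotation we may assume $\zeta_0\zeta_1\zeta_2>0$. We can then choose $q_l\in\C$ with $|q_l|=\alpha_l$ and $q_l\bar q_{l+1}=\zeta_l$ for all $l$. Define
\begin{equation}
\gamma_3(l)=q_l,\qquad\gamma_j(l)=i\,\delta_{jl}\,q_l/\alpha_l\quad(j=0,1,2).
\end{equation}
Each circulant $(\gamma_j(a-b))_{a,b\in\Z_3}$ is unitary. The vector $\gamma(l)=(\gamma_j(l))_j$ has two non-zero entries with imaginary ratio, and its squared norm is $1+\alpha_l^2=4\mu_l$. Therefore
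\begin{equation}
\gamma(l)/\sqrt{\mu_l}\in\mathcal T.\label{eq:gamma}
\end{equation}

\emph{Spreading each diagonal.} For odd $m$, let $C_m$ be the $m\times m$ circulant with eigenvalues $e^{2\pi iu^2/m}$. By the Gauss sum formula, all entries of $C_m^{\pm1}$ and $C_m^{\pm2}$ have modulus $m^{-1/2}$. For $a,b\in\Z_3$ put
\begin{equation}
P_a=\bigotimes_{l}C_{m_l}^{\,a},\qquad P'_b=\bigotimes_lC_{m_l}^{\,b+l},
\end{equation}
where the exponents $a$ and $b+l$ are reduced to $\{0,1,2\}$. The rows and columns are indexed by $r\in\Z_{m_0}\times\Z_{m_1}\times\Z_{m_2}$. In $P_aP_b'^\dagger$, the factor with $l=a-b$ is the identity and the other two have entries of constant modulus. So for $l=a-b$,
\begin{equation}
|(P_aP_b'^\dagger)_{rr'}|=N_l^{-1/2}\,\delta_{r_l,r'_l}.\label{eq:PP}
\end{equation}

\emph{Covering the group.} There are $N_l$ possible values for the two coordinates of $r'$ other than $r'_l$. Use them to label the $l$th family in (a), and write $h_l(r')$ for the corresponding element. In $\C[Y^3]=\bigotimes_{k\in\Z_3}\C[Y]$ define the unitaries
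\begin{equation}
u_{b,r'}=\bigotimes_kh_{k-b}(r'),\qquad v_a=\bigotimes_k\rho^{\,1-\delta_{ka}},
\end{equation}
and set
\begin{equation}
F_j\big((a,r),(b,r')\big)=\gamma_j(a-b)\,(P_aP_b'^\dagger)_{rr'}\,v_a\,u_{b,r'}.
\end{equation}
This matrix is the product of $\operatorname{diag}(v_aP_a)$, the circulant $\gamma_j$ tensored with the identity, $\operatorname{diag}(P_b'^\dagger)$ and $\operatorname{diag}(u_{b,r'})$. It is therefore unitary.

Let $l=a-b$. Factor $a$ of $v_au_{b,r'}$ is $h_l(r')$, and by (b) its other two factors are flat. Hence its coefficient at $(y_0,y_1,y_2)$ has modulus $\tau_l^{-1/2}w^{-1}$ if $y_a\in\operatorname{supp}h_l(r')$, and vanishes otherwise.

Now fix a row $(a,r)$ and a point $(y_0,y_1,y_2)$. By (a), $y_a$ lies in exactly one support. This determines $l$, hence $b$, and also the two coordinates of $r'$ other than $r'_l$. Equation (\ref{eq:PP}) forces $r'_l=r_l$. So exactly one column contributes. Up to a common phase, its coefficients in the four matrices are
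\begin{equation}
\gamma(l)\,(N_l\tau_l)^{-1/2}w^{-1}=|Y^3|^{-1/2}\,\gamma(l)/\sqrt{\mu_l}.
\end{equation}
The claim follows from (\ref{eq:gamma}).
\end{proof}

In the simplest application, the level elements are the basis elements $[y]$ and $\rho$ is any flat element. Conditions (a) and (b) then hold for every $Y$ of order
\begin{equation}
w=m_0m_1+m_1m_2+m_2m_0.\label{eq:hex}
\end{equation}

\emph{Example.} For $(m_0,m_1,m_2)=(3,5,5)$ we get $w=55$ and $(\alpha_l^2)=(9,1,1)/11$, so (c) holds. The array has size $225$. Proposition~\ref{transfer} applies with $Y=\Z_{55}$, $B=\Z_{55}^2\times\Z_5$ and $A=\Z_{1375}$. This gives a doubly perfect function of order $2\cdot5^9\cdot11^5$.

\emph{Groups of rank nine.} The group $\Z_2\times\Z_w^9$ is admissible for every sufficiently large squarefree $w\equiv3\pmod4$. To see this, consider the reduced quadratic forms $(a,b,c)$ of discriminant $-w$. By Duke's theorem \cite{Duke}, the points $(-b+i\sqrt w)/(2a)$ become equidistributed in the modular fundamental domain as $w\to\infty$. For large $w$ there is thus a form with $b/a$ and $c/a$ as close to one as we wish. The odd integers $(m_0,m_1,m_2)=(b,\,2a-b,\,2c-b)$ satisfy (\ref{eq:hex}), with all $\mu_l$ close to $1/3$. Take $Y=\Z_w$ and $A=B=\Z_w^3$.

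\subsection{Local dimensions $2p^r$ for every prime $p\geq5$}

The right-hand side of (\ref{eq:hex}) is always $3$ modulo $4$. To treat all primes at once, we also use level elements supported on punctured lines.

Let $q=p^2$, so that $q\equiv1\pmod4$, and let $\eta$ be the quadratic character of $\F_q$. Consider the following sequence, of the type studied by Bj\"orck \cite{Bj}:
\begin{equation}
h=\frac1{q-1}\sum_{u\in\F_q^*}\Big(1+i\sqrt{q-2}\;\eta(u)\Big)[u].
\end{equation}
Its non-zero coefficients have modulus $(q-1)^{-1/2}$. Its value at the trivial character is $1$. The quadratic Gauss sums of $\F_q$ equal $\pm\sqrt q$, so its other values are $\big(-1\pm i\sqrt{q(q-2)}\big)/(q-1)$, which have modulus one. Thus $h$ is level, with support $\F_q^*$.

The required integers are constructed in Appendix~\ref{app:int}.

\begin{lemma}\label{integers}
Let $p\geq5$ be prime, $q=p^2$ and $K=p^{20}$. There are odd integers $m_0,m_1,m_2$ such that, with $D=(q-1)m_1$,
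\begin{equation}
Dm_2+m_0m_2+Dm_0=K^2,\qquad 0.54K<m_0,\,m_2,\,D<0.61K .\label{eq:dio}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We apply Proposition~\ref{array} with these integers and
\begin{equation}
Y=\F_q^{10}\times\F_q^{10},\qquad w=K^2,\qquad(\tau_0,\tau_1,\tau_2)=(q-1,\,1,\,q-1).
\end{equation}
The weights are $(\mu_0,\mu_1,\mu_2)=(Dm_2,\,m_0m_2,\,Dm_0)/K^2$. By (\ref{eq:dio}) they sum to one and lie in $(0.2916,0.3721)$. This gives (c).

For (a), place $h$ on the first coordinate axis of $Y$. There are $w/q$ lines parallel to this axis, and
\begin{equation}
N_0+N_2<\frac{0.75\,w}{q-1}<\frac wq .
\end{equation}
Put translates of $h$ on $N_0+N_2$ distinct lines. Exactly $w-(q-1)(N_0+N_2)=N_1$ points remain uncovered, and we cover them by basis elements $[y]$.

For (b), take a non-trivial additive character $\psi$ of $\F_q$ and the flat element
\begin{equation}
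\rho=q^{-10}\sum_{y,y'\in\F_q^{10}}\psi(y\cdot y')\,[y,y'].
\end{equation}
The coefficient of $\rho h$ at $(y,y')$ is $q^{-10}\psi(y\cdot y')$ times the value of $h$ at the character $u\mapsto\psi(-uy'_1)$. Hence $\rho h$ is flat, and so are all translates of $\rho h$ and of $\rho$.

We obtain a quadrature array over $Y^3\cong\Z_p^{120}$ of odd size $3m_0m_1m_2<K^3=p^{60}$. Take $A=\Z_p^{60}$ and $B=\Z_p^{90}$, so that $V_B\cong\Z_p^{180}$ contains $Y^3$ with index $|A|$. By Proposition~\ref{transfer}, the group $\Z_2\times\Z_p^{240}$ is admissible.

Finally, let $G$ be as in (iii). The quotient $G_p/\Z_p^{240}$ has order coprime to six, so $x\mapsto2x$ is a strong complete mapping of it. By $(\ast)$, $\Z_2\times G_p$ is admissible. The remaining direct factor of $G$ has odd order, so the product rule finishes the proof.
\end{proof}

\section{Perfect tensors diagonal in other maximally entangled bases}

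Reference~\cite{Rather} closes by asking about bases obtained from other unitary error bases. Known combinatorial designs give a short answer in almost all dimensions left over by Theorem~\ref{main}.

\begin{proposition}
For every $d\geq3$, except possibly $d=10$ and $d=14$, there is a 2-unitary of size $d^2$ that is diagonal in a maximally entangled basis.
\end{proposition}

\begin{proof}
Theorem~\ref{main} covers odd $d$ and $d=6$. For every even $d\notin\{2,6,10,14\}$ there is a Latin square $x\circ y$ that is orthogonal to its transpose and to a symmetric Latin square $S$ with constant diagonal \cite{SOLS}. Define $U\ket{x,\,x\circ y}=\ket{y,\,y\circ x}$. Any two of these four labels determine the pair $(x,y)$, so $U$ is a 2-unitary permutation.

Fix a symbol $k$, and take the $d$ vectors $\ket{x,\,x\circ y}$ with $S(x,y)=k$. Their first labels are distinct, and so are their second labels. Any normalized combination of them with coefficients of equal modulus is therefore maximally entangled. Since $S$ is symmetric, $U$ permutes these vectors. It fixes all of them if $k$ is the diagonal symbol, and otherwise exchanges them in pairs. Label them by $\Z_{d/2}\times\Z_2$ so that $U$ acts as a translation. The characters of this group give $d$ orthonormal maximally entangled eigenvectors. Letting $k$ vary gives the basis.
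\end{proof}

\section{Summary and future directions}

We have constructed doubly perfect functions for infinitely many orders $2m$ with $m$ coprime to six, including all large powers $m=p^r$ of every prime $p\ge5$. In particular, no obstruction to existence can depend only on the set of primes dividing $m$. For each $p\geq5$, at most finitely many groups $\Z_2\times\Z_p^r$ fail to be admissible. We have also solved the single-qudit ansatz in every dimension divisible by four, with free phases in the solution.

The classification is not complete. The new orders in the class (\ref{eq:gap}) are large, and we have not tried to optimize the constant 240. Proposition~\ref{transfer} needs a repeated factor $B\times B$, so it says nothing about the cyclic groups $\Z_{10}$, $\Z_{14}$, $\Z_{18}$ and $\Z_{22}$. Deciding whether $\Z_{2p}$ is admissible for even one prime $p\geq5$ is the natural next problem. Smaller quadrature arrays of odd size would directly lower the orders reached here.

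\appendix

\section{Derivation of the conditions for 2-unitarity}\label{app:cond}

We follow Ref.~\cite{Rather}, where $\bra{mn}U^R\ket{kl}=\bra{mk}U\ket{nl}$ and $\bra{mn}U^\Gamma\ket{kl}=\bra{ml}U\ket{kn}$. The gate (\ref{eq:U}) is unitary if and only if $|\lambda|=1$. Its entries are $d^{-1}\sum_a\lambda(a)(T_a)_{mn}\overline{(T_a)_{kl}}$, so
\begin{equation}
U^R=\frac1d\sum_a\lambda(a)\,T_a\otimes\bar T_a,\qquad
U^\Gamma\cdot\textsc{swap}=\frac1d\sum_a\lambda(a)\,T_a\otimes T_a^\dagger .
\end{equation}
For $a=(g,\chi)$ and $b=(g',\chi')$ we have $T_aT_b=\chi(g')T_{a+b}$. Hence the linearly independent operators $T_a\otimes\bar T_a$ form a representation of $V$ that contains every character. The eigenvalues of the normal operator $U^R$ are therefore the values of $\hat\lambda$.

The operators $T_a\otimes T_a^\dagger$ are linearly independent and satisfy (\ref{eq:rule}). For any such family, $M_a^\dagger=M_{-a}$, and
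\begin{equation}
(\Op\lambda)^\dagger\Op\lambda=|V|^{-1}\sum_b\overline{C_\lambda(b)}\,M_b .
\end{equation}
This proves (\ref{eq:dp}) and (\ref{eq:tw}).

\section{Verification of the lifting procedure}\label{app:lift}

Clearly $|\lambda|=1$. The coset $\kappa$ contributes to $\hat\lambda(b)$ the term
\begin{equation}
z_\kappa\pr{x_\kappa}b\,|V|^{-1/2}\sum_{a\in H^\perp}\pr a{b+\xi_\kappa}\,\lambda_0(a+H).
\end{equation}
Summing over $H$ shows that it vanishes unless $b+\xi_\kappa\in H^\perp$. In that case its modulus is $|\hat\lambda_0(b+\xi_\kappa+H)|=1$, because $|V|=|H|^2\,|H^\perp/H|$. Since $\theta$ is a bijection, exactly one $\kappa$ contributes. So $|\hat\lambda|=1$.

Next consider the part of the sum $C_\lambda(b)$ that runs over the coset $\kappa$, and let $\kappa'=\kappa+b$ in $Q$. Shifting the summation variable by $h\in H$ multiplies each summand by $\pr h{b+\xi_\kappa-\xi_{\kappa'}}$. This part therefore vanishes unless $\theta(\kappa)-\kappa=\theta(\kappa')-\kappa'$. Since $\theta-\mathrm{id}$ is injective, that requires $\kappa=\kappa'$, that is, $b\in H^\perp$. For such $b$,
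\begin{equation}
C_\lambda(b)=|H|\,C_{\lambda_0}(b+H)\sum_{\kappa\in Q}\pr{x_\kappa+\xi_\kappa}b .
\end{equation}
If $b\notin H$, then $C_{\lambda_0}(b+H)=0$. If $b\in H$ and $b\neq0$, then $\pr\cdot b$ is a non-trivial character of $Q$. The sum then vanishes because $\theta+\mathrm{id}$ is a bijection. This proves Lemma~\ref{lift}.

\section{Construction of the integers in Lemma \ref{integers}}\label{app:int}

Put $e=q-1$, which is even. Let $u$ be a multiple of $e$ nearest to $(4/3)^{1/4}p^5$. We have $(4/3)^{1/4}=1.0745\ldots$ and $e/(2p^5)<1/250$. Hence $1.0705<u/p^5<1.0786$, and
\begin{equation}
\nu:=(u^2+1)/p^{10}\in(1.145,\,1.164).
\end{equation}
For a multiple $v$ of $e$ such that $(u+v)/e$ is odd, define
\begin{align}
D&=p^5\big(v(u^2+1)-up^{15}\big),& m_1&=D/e,\\
m_0&=p^{10}(u^2+1)-D,& m_2&=v^2+(uv-p^{15})^2-D .
\end{align}
As $u$ and $v$ are even, $m_0$ and $m_2$ are odd. Also $m_1$ is an integer congruent to $(u+v)/e$ modulo two, so it is odd.

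With $t=uv-p^{15}$, the identity $(u^2+1)(v^2+t^2)=(uv-t)^2+(ut+v)^2$ gives
\begin{equation}
(m_0+D)(m_2+D)=K^2+D^2 .
\end{equation}
This is the equation in (\ref{eq:dio}).

Replacing $v$ by $v+2e$ changes $\delta:=D/K$ by $2e\nu/p^5<0.0187$. We can therefore choose $v$ so that $0.567<\delta<0.587$. Then
\begin{equation}
\frac{m_0}K=\nu-\delta\in(0.558,\,0.597),\qquad
\frac{m_2}K=\frac{1+\delta^2}\nu-\delta\in(0.548,\,0.608),
\end{equation}
which gives the stated bounds.

\end{document}
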